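\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QM}{\mathcal{Q}}

\begin{document}

\title[Congruences for Rank Moments and the Rank-Crank PDE]
{Congruences for Rank Moments and the\\ Completeness of the Rank-Crank PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rank-crank PDE of Atkin and Garvan gives exact relations between the
moments of Dyson's rank and quasimodular forms. Reducing them with Fermat's
little theorem gives congruences. We prove a converse for every modulus $M$,
including powers of $2$ and $3$. Every linear congruence mod $M$, with
polynomial coefficients, between rank moments and level one quasimodular forms
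is the reduction of an exact relation coming from the PDE, provided Fermat's
theorem is extended to all integer-valued polynomials. The best modulus for a
given combination of moments is an explicit greatest common divisor. As
applications we determine the least degree of such a congruence for the
smallest parts function, and all progressions mod $\ell^b$ on which this
function is quasimodular mod $\ell^a$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $N(m,n)$ count the partitions of $n$ whose rank, the excess of the largest
part over the number of parts, equals $m$. We put $N(0,0)=1$. The $j$th rank
moment is $N_j(n)=\sum_m m^jN(m,n)$. For $n=4$ the ranks are as follows.
$$
\begin{array}{lr}
4 & 3\\
3+1 & 1\\
2+2 & 0\\
2+1+1 & -1\\
1+1+1+1 & -3
\end{array}
$$
Thus $N_2(4)=20$ and $N_6(4)=1460$. Write
$$
P=\sum_{n\ge0}p(n)q^n=\prod_{n\ge1}\frac1{1-q^n},\qquad
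\QM=\Q[E_2,E_4,E_6],
$$
so that $\QM$ is the ring of level one quasimodular forms of mixed weight.
Atkin and Garvan \cite{AtG} showed that the space $P\QM$ is closed under
$\delta_q=q\frac{d}{dq}$ and contains the generating functions of all crank
moments. They also found a partial differential equation which places certain
combinations of rank moments in $P\QM$. One example is
\begin{equation}
\sum_{n\ge0}\bigl(N_6(n)-(108n^2-24n+1)N_2(n)\bigr)q^n\in P\QM .
\label{eq:N6}
\end{equation}
By Fermat's little theorem $N_6(n)\equiv N_2(n)\pmod 5$, so \eqref{eq:N6}
leads to a quasimodular expression for $n(n+2)N_2(n)$ mod $5$. Garvan
\cite{G1} used this argument mod $5$, $7$ and $13$ to extend Andrews'
congruences \cite{Aspt} for the smallest parts function
\begin{equation}
\spt(n)=np(n)-\tfrac12N_2(n).
\label{eq:spt}
\end{equation}
Bringmann, Garvan and Mahlburg \cite{BGM} carried it out for every prime
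$\ell>3$.

This work leaves open whether there are congruences between rank moments and
quasimodular forms which do not come from any exact relation. We prove that
there are none.

For $A\in\Q[x,y]$ we define
$$
R_A=\sum_{n\ge0}\sum_{m}A(m,n)N(m,n)q^n .
$$
We call $A$ \textit{integer-valued} if $A(\Z^2)\subset\Z$. We call a series in
$\Z[[q]]$ \textit{quasimodular mod $M$} if it is congruent mod $M$ to an
element of $P\QM\cap\Z[[q]]$. No bound is placed on the weight. Put
\begin{align}
\nabla A(x,y)&=A(x+1,y)-A(x,y)+A(-x-1,y)-A(-x,y),\nonumber\\
A^*(k)&=\nabla A\left(\frac{k-1}2,\frac{1-k^2}{24}\right).
\label{eq:star}
\end{align}
Since $\nabla A(-1-x,y)=-\nabla A(x,y)$, the polynomial $A^*$ is odd. Both
arguments in \eqref{eq:star} are integers when $(k,6)=1$.

\begin{theorem}
\label{thm:exact}
Let $A\in\Q[x,y]$. Then $R_A\in P\QM$ if and only if $A^*=0$. Each such
relation follows from the rank-crank PDE by taking Taylor coefficients,
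derivatives and linear combinations.
\end{theorem}

\begin{theorem}
\label{thm:main}
Let $A$ be integer-valued and let $M$ be any positive integer. The following
are equivalent.
\begin{enumerate}
\item[(i)] $R_A$ is quasimodular mod $M$.
\item[(ii)] $A^*(k)\equiv0\pmod M$ for all integers $k$ with $(k,6)=1$.
\item[(iii)] There is an integer-valued $B$ such that $(A-MB)^*=0$.
\end{enumerate}
\end{theorem}

In case (iii) the PDE gives the exact relation $R_{A-MB}\in P\QM$, and
$R_{A-MB}\equiv R_A\pmod M$. Fermat's theorem is the statement that
$(x^{\ell+1}-x^2)/\ell$ is integer-valued, so (iii) is the general form of the
argument in \cite{G1} and \cite{BGM}. Since $A^*$ is odd, it is enough to test
(ii) for $k\equiv1\pmod 6$. Hence $R_A$ is quasimodular mod $M$ exactly when
$M$ divides
$$
\gcd\{A^*(6j+1)\,:\,0\le j\le\deg A^*\}.
$$

Bringmann \cite{Br} showed that the second rank moment gives rise to a harmonic
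Maass form of weight $3/2$. The numbers $A^*(k)$ play the role of the
coefficients of a nonholomorphic part, although we do not use that theory. For
earlier work on the possible congruences of mock modular forms along
progressions see Andersen \cite{An} and Ahlgren and Kim \cite{AK}, and for
$\spt(n)$ see also Rolen \cite{Ro}. The closest precedent for our proof that (i)
implies (ii) is due to Beckwith, Raum and Richter \cite{BRR}. They restricted
the congruences of Hurwitz class numbers by comparing an incomplete divisor sum
with the coefficients of a quasimodular form at well-chosen products of primes.
We use the same idea.

In Section \ref{sec:pde} we use the PDE to replace $R_A$ by an incomplete
divisor sum. In Section \ref{sec:hecke} we isolate a single term of this sum by
means of Hecke operators. In Section \ref{sec:lift} we construct the polynomial
$B$ and prove both theorems. Section \ref{sec:spt} contains the applications to
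$\spt(n)$ and to the rank.

\section{Exact Relations from the Rank-Crank PDE} \label{sec:pde}

The rank and crank generating functions are
$$
R(z,q)=\sum_{n\ge0}\sum_mN(m,n)z^mq^n,\qquad
C(z,q)=\prod_{n\ge1}\frac{1-q^n}{(1-zq^n)(1-z^{-1}q^n)}.
$$
Let $\delta_z=z\frac{\partial}{\partial z}$ and
$H=3\delta_q+\frac12\delta_z+\frac12\delta_z^2$. The rank-crank PDE \cite{AtG}
states that
\begin{equation}
H\left(\frac{R(z,q)}{1-z}\right)=\frac{z\,C(z,q)^3}{P^2\,(1-z)^3}.
\label{eq:pde}
\end{equation}
The result of \cite{AtG} on crank moments quoted above says that
\begin{equation}
\text{each Taylor coefficient of $C(e^u,q)$ at $u=0$ lies in $P\QM$.}
\label{eq:crank}
\end{equation}

For $m\ge0$ let $T(m,n)=\sum_{j>m}N(j,n)$. Atkin and Swinnerton-Dyer
\cite{ASD} proved that
$$
\sum_{n\ge0}N(j,n)q^n=P\sum_{s\ge1}(-1)^{s-1}q^{s(3s-1)/2+js}(1-q^s)
\qquad(j\ge1).
$$
The sum over $j>m$ telescopes, and gives
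\begin{equation}
\sum_{n\ge0}T(m,n)q^n=P\sum_{s\ge1}(-1)^{s-1}q^{s(3s+2m+1)/2}.
\label{eq:T}
\end{equation}
For $\alpha\in\Q[k]$ we define
$$
\Lambda_\alpha=\sum_{s\ge1}\ \sum_{\substack{k\ge1\\ k\ \mathrm{odd}}}
(-1)^{s-1}\alpha(k)\,q^{s(3s+k)/2}.
$$

\begin{prop}
\label{prop:reduce}
For every $A\in\Q[x,y]$ we have $R_A-P\Lambda_{A^*}\in P\QM$.
\end{prop}

\begin{proof}
Conjugation of partitions gives $N(-j,n)=N(j,n)$. Summing finite geometric
series we find that
$$
\frac{R(z,q)-P}{1-z}=\sum_{m,n\ge0}T(m,n)(z^{-m-1}-z^m)q^n .
$$
The operator $H$ multiplies both $z^mq^n$ and $z^{-m-1}q^n$ by $h(m,n)$, where
$$
h(x,y)=3y+\tfrac12x(x+1).
$$
Hence \eqref{eq:pde} may be written as
$$
\sum_{m,n\ge0}h(m,n)T(m,n)(z^{-m-1}-z^m)q^n
=\frac{z\,C(z,q)^3}{P^2(1-z)^3}-H\left(\frac{P}{1-z}\right).
$$
We put $z=e^{2u}$ and multiply by $e^u$. The factor $z^{-m-1}-z^m$ becomes
$-2\sinh((2m+1)u)$. By \eqref{eq:crank}, each Laurent coefficient of the right
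side at $u=0$ lies in $P\QM$. Taking the coefficient of $u^{2i+1}$ and applying
$\delta_q^j$ we obtain
\begin{equation}
\sum_{m,n\ge0}(2m+1)^{2i+1}n^j\,h(m,n)T(m,n)q^n\in P\QM
\qquad(i,j\ge0).
\label{eq:rels}
\end{equation}

Partial summation gives
$$
\sum_mA(m,n)N(m,n)=A(0,n)p(n)+\sum_{m\ge0}\nabla A(m,n)T(m,n).
$$
The first term contributes $A(0,\delta_q)P\in P\QM$ to $R_A$. In the variables
$k=2x+1$ and $y$, the polynomial $\nabla A$ is odd in $k$, while
$h=3y+(k^2-1)/8$ is even in $k$. Division by $h$ as a polynomial in $y$
therefore gives
$$
\nabla A=A^*(k)+h\,G(k,y),
$$
where $G\in\Q[k,y]$ is odd in $k$. The term $hG$ contributes an element of
$P\QM$ by \eqref{eq:rels}. The term $A^*(k)$ contributes $P\Lambda_{A^*}$ by
\eqref{eq:T}.
\end{proof}

For example $(x^2)^*=2k$ and $(x^6)^*=(3k^5+10k^3+3k)/8$. When $k^2=1-24y$
their ratio is $108y^2-24y+1$, and we recover \eqref{eq:N6}.

\section{Hecke Operators and Incomplete Divisor Sums} \label{sec:hecke}

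In this section a congruence mod $1$ between rational numbers means that their
difference is an integer.

\begin{prop}
\label{prop:classes}
Let $F=\sum c(n)q^n\in\QM$. The primes can be divided into finitely many
classes so that
$$
c(rn)\equiv c(r'n)\pmod 1
$$
whenever the primes $r$, $r'$ lie in the same class, $n\ge1$ and $(n,rr')=1$.
\end{prop}

\begin{proof}
By Kaneko and Zagier \cite{KZ}, $F$ is a constant plus a finite sum of terms
$\delta_q^if$. Here $f$ is either a rational multiple of $E_2$, or a level one
modular form of weight $w\ge4$ with rational coefficients. We may take a common
refinement of the classes, so it is enough to treat one such term. Choose a
positive integer $D$ with $Df\in\Z[[q]]$.

Suppose first that $f$ is a multiple of $E_2$. For $r\nmid n$ we have
$$
[q^{rn}]\,\delta_q^if=(rn)^i(1+r)\,[q^n]f .
$$
For fixed $n$ this is determined mod $1$ by $r$ mod $D$.

Now suppose that $f$ has weight $w\ge4$. Let $L$ be the lattice of level one
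forms of weight $w$ with integer coefficients. It has finite rank and is
preserved by the Hecke operators $T_r$. For $r\nmid n$ we have
$$
[q^{rn}]\,\delta_q^if=(rn)^i\,[q^n](f\mid T_r).
$$
For fixed $n$ this is determined mod $1$ by $r$ mod $D$ together with the image
of $Df\mid T_r$ in the finite group $L/DL$.
\end{proof}

\begin{theorem}
\label{thm:term}
Let $\alpha\in\Q[k]$. If $\Lambda_\alpha\in\QM+\Z[[q]]$, then
$\alpha(k)\in\Z$ for every integer $k$ with $(k,6)=1$.
\end{theorem}

\begin{proof}
Write $\Lambda_\alpha=\sum\lambda(n)q^n$, so that
\begin{equation}
\lambda(n)=\sum_{\substack{st=2n,\ t>3s>0\\ s+t\ \mathrm{odd}}}
(-1)^{s-1}\alpha(t-3s).
\label{eq:lambda}
\end{equation}
By hypothesis the conclusion of Proposition \ref{prop:classes} holds with
$\lambda$ in place of $c$. Let $\nu$ be the number of classes. Let $D$ be a
positive multiple of $6$ with $D\alpha\in\Z[k]$. Then the values of $\alpha$ at
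integers have period $D$ mod $1$.

Fix $k$ with $(k,6)=1$. There are integers $u$, $v$ prime to $D$ such that
\begin{equation}
2u-3v\equiv k\pmod D.
\label{eq:uv}
\end{equation}
It suffices to check this modulo prime powers. For a power of $2$ we take $u=1$
and solve for $v$. For a power of $3$ we take $v=1$ and solve for $u$. For a
power of $\ell>3$ we choose $v=\pm1$ with $\ell\nmid k+3v$ and solve for $u$.

Choose disjoint intervals $I_0,I_1,\dots,I_{2\nu}$ of positive length in
$[1,\frac43]$, numbered from left to right. Let $X$ be large. By the prime
number theorem for arithmetic progressions there are primes
\begin{align*}
r_i&\equiv u\pmod D,& r_i&\in XI_{2i} &&(0\le i\le\nu),\\
p_i&\equiv v\pmod D,& \tfrac32p_i&\in XI_{2i+1} &&(0\le i<\nu).
\end{align*}
Two of the $r_i$, say $r=r_i$ and $r'=r_j$ with $i<j$, lie in the same class.
Put $p=p_i$. Then
$$
p<r<\tfrac32p<r'\le2p,\qquad \lambda(pr)\equiv\lambda(pr')\pmod1 .
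$$

Let $\rho$ be either $r$ or $r'$. In each factorization $2p\rho=st$ the sum
$s+t$ is odd. The divisors $s=1$ and $s=2$ satisfy $t>3s$ since $X$ is large.
The divisor $s=p$ does so exactly when $2\rho>3p$. Every other divisor has
$s\ge\rho$, so that $t\le2p<3s$. Thus \eqref{eq:lambda} gives
\begin{align*}
\lambda(pr)&=\alpha(2pr-3)-\alpha(pr-6),\\
\lambda(pr')&=\alpha(2pr'-3)-\alpha(pr'-6)+\alpha(2r'-3p).
\end{align*}
We subtract and use $r\equiv r'\pmod D$ to find that
$\alpha(2r'-3p)\equiv0\pmod1$. By \eqref{eq:uv} we have $\alpha(k)\in\Z$.
\end{proof}

\section{Lifting Congruences to Exact Relations} \label{sec:lift}

\begin{prop}
\label{prop:interp}
Let $\alpha\in\Q[k]$ be odd, and suppose that $\alpha(k)\in\Z$ whenever
$(k,6)=1$. Then $\alpha=B^*$ for some integer-valued $B\in\Q[x,y]$.
\end{prop}

\begin{proof}
The integers $w$ for which $w\alpha$ has the required form make up an ideal of
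$\Z$. We show that this ideal contains a power of $3$ and an integer prime to
$3$.

For $j\ge1$ let $B_j=\binom{x+j-1}{2j}$. These are the polynomials which define
Andrews' symmetrized rank moments \cite{Adurf}. Since
$B_j(-x)=\binom{x+j}{2j}$ we have
$$
B_j^*(2m+1)=\binom{m+j-1}{2j-1}+\binom{m+j}{2j-1}.
$$
Thus $B_j^*$ is an odd polynomial of degree $2j-1$, which vanishes at
$k=1,3,\dots,2j-3$ and equals $1$ at $k=2j-1$. It follows that
$\alpha=\sum_jc_jB_j^*$, where each $c_j$ is an integer combination of values
of $\alpha$ at odd integers. If $\ell\ne3$ is prime, every odd integer is an
$\ell$-adic limit of integers prime to $6$. Hence the $c_j$ are $\ell$-integral
for all $\ell\ne3$, and the ideal contains a power of $3$.

Since $\alpha$ is odd we may also write
$$
\alpha(k)=k\,g\left(\frac{1-k^2}{24}\right),\qquad g\in\Q[y].
$$
For each integer $n$ the number $1-24n$ is the square of a $3$-adic unit, and
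this unit is a $3$-adic limit of integers prime to $6$. Hence $g(n)$ is
$3$-integral. There is therefore an integer $w$ prime to $3$ such that $wg$ is
integer-valued. Since $B_1^*=k$, the polynomial $B=w\,g(y)\binom x2$ satisfies
$B^*=w\alpha$.
\end{proof}

\noindent
\textit{Proof of Theorem \ref{thm:exact}}.
If $A^*=0$, then the proof of Proposition \ref{prop:reduce} expresses
$R_A-A(0,\delta_q)P$ as a linear combination of the series \eqref{eq:rels},
which were obtained from the PDE. Conversely suppose that $R_A\in P\QM$. Then
$\Lambda_{A^*}\in\QM$ by Proposition \ref{prop:reduce}. Theorem \ref{thm:term}
applies to $A^*/M$ for every $M\ge1$. Hence $A^*(k)=0$ whenever $(k,6)=1$, and
$A^*=0$. \qed

\bigskip

\noindent
\textit{Proof of Theorem \ref{thm:main}}.
Assume (i). Then $R_A/M\in P\QM+\Z[[q]]$. Since $P$ is a unit in $\Z[[q]]$,
Proposition \ref{prop:reduce} gives $\Lambda_{A^*/M}\in\QM+\Z[[q]]$. Now (ii)
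follows from Theorem \ref{thm:term}.

If (ii) holds, then Proposition \ref{prop:interp} with $\alpha=A^*/M$ gives
(iii).

If (iii) holds, then $R_{A-MB}\in P\QM$ by Theorem \ref{thm:exact}. Both $R_A$
and $R_B$ have integer coefficients and $R_A=R_{A-MB}+MR_B$. This gives (i).
\qed

\section{Congruences for $\spt(n)$ and the Rank} \label{sec:spt}

Let $g\in\Q[y]$ be integer-valued. By \eqref{eq:spt} we have
$$
\sum_{n\ge0}g(n)\spt(n)q^n=R_A,\qquad A=g(y)\left(y-\binom x2\right).
$$
By Theorem \ref{thm:main} this series is quasimodular mod $M$ if and only if
\begin{equation}
k\,g\left(\frac{1-k^2}{24}\right)\equiv0\pmod M
\qquad\text{whenever $(k,6)=1$.}
\label{eq:crit}
\end{equation}
For $\ell=2$ or $3$, each number $1-24n$ is the square of an $\ell$-adic unit.
So $(1-k^2)/24$ meets every residue class modulo every power of these two
primes. For $\ell>3$ the same is true of $k$ itself.

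\begin{theorem}
\label{thm:degree}
Let $d\ge0$. There is a monic $g\in\Z[y]$ of degree $d$ such that
$\sum g(n)\spt(n)q^n$ is quasimodular mod $M$ if and only if $M$ divides
$$
M_d=\prod_{\ell\le3}\ell^{\,v_\ell(d!)}\prod_{\ell>3}\ell^{\,v_\ell((2d+1)!)},
$$
where $\ell$ runs over primes and $v_\ell$ is the $\ell$-adic valuation.
\end{theorem}

\begin{proof}
We apply the Chinese remainder theorem to the coefficients of $g$, and so may
assume that $M=\ell^a$.

Let $\ell\le3$. Then \eqref{eq:crit} says that $\ell^a\mid g(n)$ for all $n$.
Taking the $d$th difference gives $\ell^a\mid d!$. If this holds, we may take
$g=y(y-1)\cdots(y-d+1)$.

Let $\ell>3$. Then \eqref{eq:crit} says that the monic polynomial
$$
(-24)^d\,k\,g\left(\frac{1-k^2}{24}\right)\in\Z[k],
$$
of degree $2d+1$, vanishes mod $\ell^a$ at all integers. As before this forces
$\ell^a\mid(2d+1)!$. If this holds, we take
\begin{equation}
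g\equiv\prod_{i=1}^d\left(y+\frac{i^2-1}{24}\right)\pmod{\ell^a}.
\label{eq:g}
\end{equation}
The monic polynomial is then congruent to $k\prod_{i=1}^d(k^2-i^2)$, which is a
product of $2d+1$ consecutive integers.
\end{proof}

For $1\le d\le6$ the values of $M_d$ are
$$
1,\quad 10,\quad 210,\quad 840,\quad 46200,\quad 3603600 .
$$
For $\ell=5$, $7$, $13$ and $d=(\ell-1)/2$, the polynomial \eqref{eq:g} is
\begin{align*}
&n(n+2)&&\pmod 5,\\
&n(n+1)(n+5)&&\pmod 7,\\
&n(n+1)(n+2)(n+5)(n+9)(n+12)&&\pmod{13}.
\end{align*}
These are the multipliers of $N_2(n)$ found in \cite[Section 2]{G1}. Theorem
\ref{thm:degree} shows that their degrees cannot be lowered, however large a
weight is allowed.

We now turn to arithmetic progressions. If $W:\Z^2\to\Z$ is any function, the
definitions of $R_W$, and of $W^*(k)$ for $(k,6)=1$, still make sense.

\begin{theorem}
\label{thm:periodic}
Let $\ell$ be any prime, let $a,b\ge1$, and let $W:\Z^2\to\Z$ have period
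$\ell^b$ in each variable. Then $R_W$ is quasimodular mod $\ell^a$ if and only
if $W^*(k)\equiv0\pmod{\ell^a}$ whenever $(k,6)=1$.
\end{theorem}

\begin{proof}
Let $S$ be the shift by $1$ in either variable. We have
$(S-1)^{\ell^b}\equiv S^{\ell^b}-1\pmod\ell$, so $(S-1)^{a\ell^b}$ annihilates
$W$ mod $\ell^a$. By Newton's interpolation formula, $W$ is congruent mod
$\ell^a$ on $\Z^2$ to an integer combination $A$ of finitely many products
$\binom xi\binom yj$. We apply Theorem \ref{thm:main} to $A$.
\end{proof}

\begin{cor}
\label{cor:spt}
Let $\ell$ be prime, $a,b\ge1$ and $\beta\in\Z$. The series
$$
\sum_{n\equiv\beta\ (\mathrm{mod}\ \ell^b)}\spt(n)q^n
$$
is quasimodular mod $\ell^a$ if and only if $\ell>3$ and one of the following
holds:
\begin{enumerate}
\item[(i)] $1-24\beta$ is not a square mod $\ell^b$;
\item[(ii)] $b\ge2a-1$ and $24\beta\equiv1\pmod{\ell^{2a-1}}$.
\end{enumerate}
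\end{cor}

\begin{proof}
As in the last proof, choose an integer-valued $g$ which is congruent mod
$\ell^a$ to the characteristic function of the progression. Condition
\eqref{eq:crit} then requires that $\ell^a\mid k$ for each $k$ prime to $6$
with $(1-k^2)/24\equiv\beta\pmod{\ell^b}$. For $\ell\le3$ such $k$ exist and
are prime to $\ell$, so the condition fails.

For $\ell>3$ the congruence is $k^2\equiv1-24\beta\pmod{\ell^b}$. It has no
solution exactly in case (i). Suppose that it has solutions. If
$\ell^b\mid1-24\beta$, their least valuation is $\lceil b/2\rceil$. Otherwise
they all have valuation $\frac12v_\ell(1-24\beta)$. In both cases the least
valuation is at least $a$ exactly when (ii) holds.
\end{proof}

Garvan \cite{G2} proved that for $\ell=5$, $7$, $13$ and
$24\beta\equiv1\pmod{\ell^b}$,
$$
\spt(\ell^bn+\beta)\equiv0\pmod{\ell^{\lfloor(b+1)/2\rfloor}}.
$$
Corollary \ref{cor:spt} accounts for this exponent. For every prime $\ell>3$ it
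is the largest one for which the series on this progression is quasimodular.

For the rank we let $N(r,t,n)=\sum_{m\equiv r\ (\mathrm{mod}\ t)}N(m,n)$.

\begin{cor}
Let $\ell>3$ be prime. If $1-24\beta$ is zero or a quadratic nonresidue mod
$\ell$, then each series
$$
\sum_{n\equiv\beta\ (\mathrm{mod}\ \ell)}N(r,\ell,n)q^n\qquad(0\le r<\ell)
$$
is quasimodular modulo every power of $\ell$. Otherwise at least one of these
series is not quasimodular mod $\ell$.
\end{cor}

\begin{proof}
Let $W$ be the characteristic function of the class $(r,\beta)$ mod $\ell$.
Then $W^*(k)=0$ unless $k^2\equiv1-24\beta\pmod\ell$. For such $k$, the value
$W^*(k)$ is the number of signs for which $\pm(k+1)\equiv2r$, minus the number
for which $\pm(k-1)\equiv2r\pmod\ell$. This is $0$ if $\ell\mid k$. If
$\ell\nmid k$ and $2r\equiv k+1$, it is $1$ or $2$. The result follows from
Theorem \ref{thm:periodic}.
\end{proof}

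\section{Concluding remarks} \label{sec:conclude}

Theorem \ref{thm:main} reduces any proposed congruence $R_A\equiv PF\pmod M$,
with $F\in\QM\cap\Z[[q]]$, to the finite test (ii) and a congruence between two
quasimodular forms. The rank plays no further part in the second step, which
belongs to Katz's theory of divided congruences \cite{Katz}. In particular, (ii)
is necessary for a Ramanujan-type congruence $R_A\equiv0\pmod M$, but it is not
sufficient.

Our results concern relations which are linear in the rank moments and have
coefficients polynomial in $n$. We have not proved the analogue for products of
the series $R_A$, or for linear combinations of them with quasimodular
coefficients. In those cases the coefficients are no longer divisor sums, and
the argument of Section \ref{sec:hecke} does not apply.

\begin{thebibliography}{99}
\bibitem{AK}
S.~Ahlgren and B.~Kim,
\textit{Mock theta functions and weakly holomorphic modular forms modulo $2$
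and $3$},
Math. Proc. Cambridge Philos. Soc. \textbf{158} (2015), 111--129.
\bibitem{An}
N.~Andersen,
\textit{Classification of congruences for mock theta functions and weakly
holomorphic modular forms},
Q. J. Math. \textbf{65} (2014), 781--805.
\bibitem{Adurf}
G.~E.~Andrews,
\textit{Partitions, Durfee symbols, and the Atkin-Garvan moments of ranks},
Invent. Math. \textbf{169} (2007), 37--73.
\bibitem{Aspt}
G.~E.~Andrews,
\textit{The number of smallest parts in the partitions of $n$},
J. Reine Angew. Math. \textbf{624} (2008), 133--142.
\bibitem{AtG}
A.~O.~L.~Atkin and F.~G.~Garvan,
\textit{Relations between the ranks and cranks of partitions},
Ramanujan J. \textbf{7} (2003), 343--366.
\bibitem{ASD}
A.~O.~L.~Atkin and P.~Swinnerton-Dyer,
\textit{Some properties of partitions},
Proc. London Math. Soc. \textbf{4} (1954), 84--106.
\bibitem{BRR}
O.~Beckwith, M.~Raum and O.~K.~Richter,
\textit{Nonholomorphic Ramanujan-type congruences for Hurwitz class numbers},
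Proc. Natl. Acad. Sci. USA \textbf{117} (2020), 21953--21961.
\bibitem{Br}
K.~Bringmann,
\textit{On the explicit construction of higher deformations of partition
statistics},
Duke Math. J. \textbf{144} (2008), 195--233.
\bibitem{BGM}
K.~Bringmann, F.~G.~Garvan and K.~Mahlburg,
\textit{Partition statistics and quasiharmonic Maass forms},
Int. Math. Res. Not. (2009), no.~1, 63--97.
\bibitem{G1}
F.~G.~Garvan,
\textit{Congruences for Andrews' smallest parts partition function and new
congruences for Dyson's rank},
Int. J. Number Theory \textbf{6} (2010), 281--309.
\bibitem{G2}
F.~G.~Garvan,
\textit{Congruences for Andrews' spt-function modulo powers of $5$, $7$ and
$13$},
Trans. Amer. Math. Soc. \textbf{364} (2012), 4847--4873.
\bibitem{KZ}
M.~Kaneko and D.~Zagier,
\textit{A generalized Jacobi theta function and quasimodular forms},
in ``The Moduli Space of Curves,'' Progr. Math., vol.~129,
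Birkh\"auser, Boston, 1995, pp.~165--172.
\bibitem{Katz}
N.~M.~Katz,
\textit{Higher congruences between modular forms},
Ann. of Math. (2) \textbf{101} (1975), 332--367.
\bibitem{Ro}
L.~Rolen,
\textit{Ramanujan-type congruences for the smallest parts function},
preprint, arXiv:2611.04178.
\end{thebibliography}

\end{document}
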